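\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sC}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Second variation and minimizers of the Graham-Witten energy]{The Graham-Witten energy: second variation at an arbitrary immersion, and local and global minimality}
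\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the second variation of the Graham-Witten energy at an arbitrary immersion of a closed $2k$-manifold into an arbitrary conformal manifold. It is given by a conformally covariant operator of order $2k+2$ on the normal bundle, which is an explicit non-commutative polynomial in second-order operators. We prove that the second variation controls the energy on a $C^{1}$-neighborhood of any critical point. In particular, round spheres and the Veronese embeddings of $\mathbb{C}P^{2}$, $\mathbb{H}P^{2}$, and $\mathbb{O}P^{2}$ are $C^{1}$-local minimizers. For every $k \geq 2$, in contrast, the energy is unbounded below in each $W^{1,p}$-neighborhood of each immersion, $p<\infty$, and also among convex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a conformal manifold $(M,[g])$ of dimension $n$ are read off from an asymptotically hyperbolic Einstein metric
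\[
	g^{+} = \frac{dr^{2} + g_{r}}{r^{2}}, \qquad g_{0} = g,
\]
on $(0,\epsilon_{0}) \times M$. A basic example comes from the volume renormalization of Henningson and Skenderis~\cite{HS}. For closed $M$ of even dimension, the volume of $\{r > \epsilon\}$ has a logarithmic term, and Graham and Zworski~\cite{GZ} identified its coefficient with a multiple of the total $Q$-curvature.

The counterpart for submanifolds is due to Graham and Witten~\cite{GW}. An immersion $f$ of a closed $2k$-manifold $\Sigma$ into $M$, where $2 \leq 2k < n$, bounds an asymptotically minimal immersion $f^{+}$ of $\Sigma^{+} = (0,\epsilon_{0}) \times \Sigma$. The coefficient $K$ of $\log(1/\epsilon)$ in the area of $\Sigma^{+} \cap \{r > \epsilon\}$ is conformally invariant. Following~\cite{Takeuchi}, we define the \emph{Graham-Witten energy} $\cE = \cE(f)$ by
\[
	K = 2 c_{k} \cE, \qquad c_{k} = (-1)^{k} [2^{2k} (k-1)!\, k!]^{-1}.
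\]
For $k=1$ this is the Willmore energy. For $k=2$ it was computed by Graham and Reichert~\cite{GR} and by Zhang~\cite{Zhang}. The first variation $d\cE$ was determined for all $k$ in~\cite{GR}.

The second variation at minimal submanifolds of the sphere was found by Weiner~\cite{Weiner} for surfaces, and in~\cite{GR} for hypersurfaces of $S^{5}$. Takeuchi~\cite[Theorem 1.1]{Takeuchi} treated all $k$, assuming that $\Ric(g) = 2\lambda(n-1)g$ and that $f$ is minimal. In that case the second variation is the quadratic form of $(2k)^{-1}$ times
\begin{equation} \label{eq:Takeuchi}
	\prod_{l=1}^{k+1} [J + 2\lambda(k+l)(k-l+1)],
\end{equation}
where $J$ is the Jacobi operator. Variations of the constant term of the area expansion, which is a different and non-local quantity, have been studied by Marx-Kuo~\cite{MarxKuo}.

Our first result removes both assumptions, and does not even require $f$ to be critical. Write the metric induced on $\Sigma^{+}$ in the normal form $\rho^{-2}(d\rho^{2} + h_{\rho})$ with $h_{0} = f^{*}g$, and put $w = (\det h_{\rho} / \det h_{0})^{1/4}$. Parallel transport along $\partial_{\rho}$ turns the normal connection of $f^{+}$ into a family of connections on $N\Sigma$. Let $\Delta_{\rho}$ be their Laplacians with respect to $h_{\rho}$, and let $-\cR^{+} - \cB^{+}$ be the potential of the Jacobi operator of $f^{+}$; the details are in Sections~\ref{sec:prelim} and~\ref{sec:bvp}. We define operators $\cM_{j}$ of order at most two on $N\Sigma$ by the Taylor expansion
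\begin{equation} \label{eq:M}
\begin{split}
	\cM(\rho)
	&= w \Delta_{\rho} w^{-1}
	+ \frac{1}{w}\Bigl( \partial_{\rho}^{2} w - \frac{2k-1}{\rho} \partial_{\rho} w \Bigr)
	- \frac{\cR^{+} + \cB^{+} + 2k+1}{\rho^{2}} \\
	&\sim \sum_{j \geq 1} \cM_{j} \rho^{2j-2}.
\end{split}
\end{equation}
Summing over all subsets $S = \{l_{1} < \dots < l_{p}\}$ of $\{1,\dots,k\}$, we set
\begin{equation} \label{eq:J}
	\cJ = \sum_{S} \Biggl( \prod_{\substack{1 \leq l \leq k \\ l \notin S}} [-4l(k+1-l)] \Biggr)
	\cM_{k+1-l_{p}} \cM_{l_{p}-l_{p-1}} \cdots \cM_{l_{2}-l_{1}} \cM_{l_{1}},
\end{equation}
where the composition means $\cM_{k+1}$ if $S = \emptyset$. For $k=1$ and $k=2$, this reads
\[
	\cM_{1}^{2} - 4\cM_{2}
	\qquad\text{and}\qquad
	\cM_{1}^{3} - 8(\cM_{1}\cM_{2} + \cM_{2}\cM_{1}) + 64\cM_{3}.
\]

\begin{theorem} \label{thm:main}
Let $f$ be any immersion of a closed $2k$-manifold $\Sigma$ into any Riemannian manifold $(M,g)$ of dimension $n>2k$, and let $H = (2k)^{-1}\tr\II$ be its mean curvature. If $F_{t}$ is a variation of $f$ with normal variation field $V$, then
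\begin{equation} \label{eq:main}
	\frac{d^{2}}{dt^{2}}\Big|_{t=0} \cE(F_{t})
	= \frac{1}{2k} \int_{\Sigma} g(\cJ V, V)\, da_{\Sigma} + d\cE(A),
\end{equation}
where
\[
	A = (\nabla_{\partial_{t}} \partial_{t} F|_{t=0})^{\bot} + 2 g(V,H) V - |V|^{2} H.
\]
The operator $\cJ$ is formally self-adjoint with principal part $(\Delta^{\bot})^{k+1}$. For $\hat{g} = e^{2\Upsilon} g$ one has $\hat{A} = A$ and $\hat{\cJ} = e^{-(2k+2)\Upsilon} \cJ$.
\end{theorem}

Normality of $V$ can always be arranged by reparametrization, and $d\cE(A)$ vanishes at critical points. Formula~\eqref{eq:J} is modelled on Juhl's formula for the GJMS operators~\cite{Juhl}, and we use the method by which Fefferman and Graham~\cite{FG13} reproved it. The asymptotically hyperbolic geometry of $\Sigma^{+}$ was used to construct scalar operators by Case, Graham, and Kuo~\cite{CGK}.

The sum~\eqref{eq:J} factors in a class that is wider than the Einstein one. Let $(M_{i}, g_{i})$, $i=1,2$, have dimension $n_{i}$ and satisfy $\Ric(g_{i}) = 2\lambda_{i}(n_{i}-1) g_{i}$, where $\lambda_{1} = \lambda = -\lambda_{2}$. Let $f_{i} \colon \Sigma_{i} \to M_{i}$ be minimal immersions of closed $d_{i}$-manifolds, $d_{1} + d_{2} = 2k$, whose Jacobi operators have potentials $-\cR_{i} - \cB_{i}$. On the normal bundle $N\Sigma_{1} \oplus N\Sigma_{2}$ of $f_{1} \times f_{2}$, put
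\[
	X_{i} = \Delta^{\bot}_{i} - (\cR_{i} + \cB_{i} - 2\lambda_{i} d_{i}) \pi_{i} + \tfrac{1}{2}\lambda_{i} d_{i}(d_{i}-2).
\]
Here $\Delta_{i}^{\bot}$ is the normal Laplacian in the directions of $\Sigma_{i}$, and $\pi_{i}$ is the projection onto $N\Sigma_{i}$.

\begin{theorem} \label{thm:product}
The immersion $f_{1} \times f_{2}$ into $M_{1} \times M_{2}$ is a critical point of $\cE$, and
\[
	\cJ = (X_{1} + X_{2})^{\varepsilon} \prod_{\substack{1 \leq l \leq k \\ k-l \text{ even}}}
	\bigl[ (X_{1} + X_{2})^{2} - 4\lambda l^{2} (X_{1} - X_{2}) + 4\lambda^{2} l^{2}(l^{2}-1) \bigr],
\]
where $\varepsilon = 1$ for even $k$ and $\varepsilon = 0$ for odd $k$.
\end{theorem}

When $M_{2}$ is a point, $X_{1} = J + 2\lambda k(k+1)$ and $X_{2} = 0$, and we recover~\eqref{eq:Takeuchi}. The GJMS operators of $M_{1} \times M_{2}$ were factored in a similar way by Case and Malchiodi~\cite{CM}.

We next ask how much the second variation says about the energy itself. Although $\cE$ involves $k+1$ derivatives, smallness of one derivative is enough to control the remainder. Write $f_{V} = \Exp V$ for $V \in \Gamma(N\Sigma)$, and let $\sC \subset \Gamma(N\Sigma)$ be the space of normal components of conformal vector fields of $M$.

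\begin{theorem} \label{thm:local}
Let $f$ be a critical point of $\cE$. There are $\delta, C > 0$ such that every $V \in \Gamma(N\Sigma)$ with $\|V\|_{C^{1}} \leq \delta$ satisfies
\begin{equation} \label{eq:Taylor}
	\Bigl| \cE(f_{V}) - \cE(f) - \frac{1}{4k} \int_{\Sigma} g(\cJ V, V)\, da_{\Sigma} \Bigr|
	\leq C \|V\|_{C^{1}} \|V\|_{W^{k+1,2}}^{2}.
\end{equation}
Suppose in addition that $M$ is closed, $\cJ \geq 0$, and $\ker \cJ = \sC$. Then there is $c>0$ such that every smooth immersion sufficiently $C^{1}$-close to $f$ equals, up to a conformal transformation and a reparametrization, some $f_{V}$ with $V \perp \sC$ and
\begin{equation} \label{eq:coercive}
	\cE(f_{V}) \geq \cE(f) + c \|V\|_{W^{k+1,2}}^{2}.
\end{equation}
\end{theorem}

When the last conclusion holds, we call $f$ a \emph{strict $C^{1}$-local minimizer}. For $k \geq 2$, the $C^{1}$ topology cannot be replaced by $W^{1,p}$ with $p<\infty$, at any immersion.

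\begin{theorem} \label{thm:unbounded}
Let $k \geq 2$.
\begin{enumerate}
\item $\cE$ is unbounded below on smooth closed convex hypersurfaces of $\bR^{2k+1}$.
\item Let $f$ be as in Theorem~\ref{thm:main}. There are uniformly Lipschitz smooth immersions $f_{j}$, regularly homotopic to $f$, such that $f_{j} \to f$ in $W^{1,p}$ for all $p < \infty$ and $\cE(f_{j}) \to -\infty$. If $f$ is an embedding, they are embeddings isotopic to $f$. Moreover, $\cE$ takes every real value on the regular homotopy class of $f$.
\end{enumerate}
\end{theorem}

Graham and Reichert~\cite{GR} proved unboundedness for four-dimensional products of spheres, and asked whether the round sphere minimizes $\cE$ among immersions of $S^{4}$ into $\bR^{5}$. Martino~\cite{Martino} answered this by proving that $\cE$ is unbounded below on hypersurfaces of $\bR^{5}$ of any fixed topological type; he reports that Graham and Reichert also had an unpublished proof. We follow his idea of inserting a large piece of a cylinder with negative energy density. For $k=2$ its sign is read off from the explicit integrand. The new point is to show, without such an integrand, that $\bR^{2} \times S^{2k-2}$ has negative density for every $k \geq 2$.

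These theorems decide, in all even dimensions and all codimensions, whether the infinitesimal stability of the sphere in~\cite[Theorem 1.2]{Takeuchi} comes from a minimizing property.

\begin{corollary} \label{cor:sphere}
A totally geodesic $S^{2k} \subset S^{n}$ is a strict $C^{1}$-local minimizer of $\cE$ for all $k$ and $n$. It minimizes $\cE$ among immersions of $S^{2k}$, either globally or locally in $W^{1,p}$ for some $p<\infty$, if and only if $k=1$.
\end{corollary}

We also show that the Veronese embeddings of $\mathbb{C}P^{2}$, $\mathbb{H}P^{2}$, and $\mathbb{O}P^{2}$ are strict $C^{1}$-local minimizers; the study of $\mathbb{C}P^{2}$ was suggested in~\cite{GR}. Finally, we prove that the six-dimensional Clifford hypersurfaces, whose second variation is non-negative but degenerate~\cite[Proposition 6.1]{Takeuchi}, are not local minimizers.

Sections~\ref{sec:prelim} and~\ref{sec:energy} fix notation and recall the energy. Section~\ref{sec:bvp} obtains $\cJ$ from a boundary value problem. Theorems~\ref{thm:main} and~\ref{thm:product} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:local} in Section~\ref{sec:local}, and Theorem~\ref{thm:unbounded} in Section~\ref{sec:unbounded}. Section~\ref{sec:appl} contains the applications.

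\section{Preliminaries} \label{sec:prelim}

All immersions and sections are smooth. For an immersion $f \colon \Sigma^{d} \to (M,g)$, we write $\II$ for the second fundamental form, $\bm{H} = \tr \II = d \cdot H$ for its trace, $D$ for the normal connection, and $\Delta^{\bot} = D^{*}D$. In terms of an orthonormal tangent frame $(e_{i})$, put
\[
	\cR \nu = \sum_{i} (R(\nu, e_{i}) e_{i})^{\bot}, \qquad
	\cB \nu = \sum_{i,j} g(\II(e_{i},e_{j}), \nu)\, \II(e_{i},e_{j}),
\]
with the sign of $R$ for which $\cR = d$ in the unit sphere. Both are symmetric endomorphisms of $N\Sigma$. We call $J = \Delta^{\bot} - \cR - \cB$ the \emph{Jacobi operator}, whether or not $f$ is minimal. For a variation of $f$ with variation field $V = V^{\top} + V^{\bot}$,
\begin{equation} \label{eq:varH}
	D_{\partial_{t}} \bm{H}_{t} |_{t=0} = - J V^{\bot} + D_{V^{\top}} \bm{H},
\end{equation}
where $D_{\partial_{t}}$ is the normal part of $\nabla_{\partial_{t}}$; see~\cite[Section 2]{Weiner} and~\cite[Section 2]{Takeuchi}.

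\section{Graham-Witten energy} \label{sec:energy}

The condition $\Ric(g^{+}) + n g^{+} = O(r^{n-2})$ determines $g_{r}$ modulo $O(r^{n})$, and $g_{r}$ can be taken smooth and even in $r$~\cite{FG12}. We make this choice, so that $\bar{g} = dr^{2} + g_{r}$ is defined for small $|r|$ near $f(\Sigma)$ and is invariant under $r \mapsto -r$. Objects associated with $g^{+}$ and $\bar{g}$ carry a plus sign and a bar, respectively. Orders of vanishing of vector fields are measured with $\bar{g}$. The two connections are related by
\begin{equation} \label{eq:connection}
	\nabla^{+}_{X} Y = \bar{\nabla}_{X} Y - r^{-1} \bigl( dr(X) Y + dr(Y) X - \bar{g}(X,Y) \bar{\nabla} r \bigr).
\end{equation}

An \emph{even extension} of $f \colon \Sigma^{2k} \to M$ is a smooth map $f^{+}(r,p) = (r, f_{r}(p))$ with $f_{0} = f$ and $f_{-r} = f_{r}$. Its normal bundle restricts to $N\Sigma$ at $r=0$. By~\eqref{eq:connection},
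\begin{equation} \label{eq:conformal}
	D^{+} = r \circ \bar{D} \circ r^{-1}, \qquad
	\bm{H}^{+} = r^{2} \bar{\bm{H}} + (2k+1)\, r\, (\bar{\nabla} r)^{\bot}.
\end{equation}
We say that $f^{+}$ is \emph{asymptotically minimal} if $\bm{H}^{+} = O(r^{2k+2})$.

\begin{theorem}[{\cite[Theorem 3.1]{GR}}] \label{thm:GR}
There are locally determined $u^{(l)} \in \Gamma(N\Sigma)$ such that $f_{r} = \Exp \sum_{l=1}^{k} u^{(l)} r^{2l}$ defines an asymptotically minimal extension. Any other one agrees with it modulo $O(r^{2k+2})$ after reparametrization. The section
\[
	\cO = (r^{-2k-2} \bm{H}^{+})|_{r=0} \in \Gamma(N\Sigma)
\]
is the same for all of them.
\end{theorem}

The coefficient of $r^{2}$ in $\bm{H}^{+}$ is $2kH - 4k u^{(1)}$ by~\eqref{eq:conformal}. Hence $u^{(1)} = H/2$, and
\begin{equation} \label{eq:tilt}
	\partial_{r} f_{r} = rH + O(r^{2}), \qquad
	(\bar{\nabla} r)^{\bot} = -(\partial_{r} f_{r})^{\bot} = -rH + O(r^{2}).
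\end{equation}

The area density of any even extension has the form
\[
	da_{\Sigma^{+}} = r^{-2k-1} (1 + \dots + v\, r^{2k} + \cdots)\, dr\, da_{\Sigma},
\]
and we set $K(f^{+}) = \int_{\Sigma} v\, da_{\Sigma}$. If $f^{+}$ is asymptotically minimal, then $K(f^{+}) = 2c_{k}\cE(f)$, and we call $v/(2c_{k})$ the \emph{energy density} of $f$. It is a universal smooth function of finite jets of $f$ and $g$. The density $v\, da_{\Sigma}$ is unchanged when $g$ is multiplied by a constant, since this only rescales $r$.

The next lemma is the first variation formula of~\cite[Theorem 4.3]{GR}, in a form that allows arbitrary extensions for $t \neq 0$.

\begin{lemma} \label{lem:first}
Let $F_{t}$ be a variation of $f$ with variation field $V$, and let $F_{t}^{+}$ be a smooth family of even extensions of $F_{t}$ such that $F_{0}^{+}$ is asymptotically minimal. Then
\[
	\frac{d}{dt}\Big|_{t=0} K(F_{t}^{+}) = - \int_{\Sigma} g(\cO, V)\, da_{\Sigma}.
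\]
In particular, the right-hand side equals $2c_{k}\, d\cE(V)$.
\end{lemma}

\begin{proof}
Let $V^{+}$ be the variation field of $F_{t}^{+}$. The derivative of the area density is
\[
	\bigl[\Div (V^{+})^{\top} - g^{+}(\bm{H}^{+}, V^{+})\bigr]\, da_{\Sigma^{+}}.
\]
After integration over $\Sigma$, the first term is the $r$-derivative of a function with a pole of finite order, so it contains no multiple of $r^{-1}$. The second term is $[-r^{-1} g(\cO,V) + O(1)]\, dr\, da_{\Sigma}$.
\end{proof}

\section{Boundary value problem for the Jacobi operator} \label{sec:bvp}

Let $f^{+}$ be the extension in Theorem~\ref{thm:GR}. We first make~\eqref{eq:M} precise. The metric $\bar{h} = (f^{+})^{*}\bar{g}$ is invariant under $r \mapsto -r$, and $|dr|_{\bar{h}} = 1$ at $r=0$. As in~\cite[Section 5]{GL}, we solve the non-characteristic problem
\[
	2\bar{h}(dr, d\omega) + r |d\omega|_{\bar{h}}^{2} = r^{-1}(1 - |dr|_{\bar{h}}^{2}), \qquad \omega|_{r=0} = 0.
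\]
By uniqueness, $\omega$ is even. The function $\rho = e^{\omega} r$ has unit gradient for $e^{2\omega}\bar{h}$. Its gradient flow gives a product decomposition near $\Sigma$ in which
\[
	(f^{+})^{*} g^{+} = \rho^{-2} (d\rho^{2} + h_{\rho})
\]
and the reflection is $\rho \mapsto -\rho$.

On $N\Sigma^{+}$, the connection $\rho^{-1} \circ D^{+} \circ \rho = \bar{D} + d\omega$ is smooth across $\rho = 0$, preserves $\rho^{2} g^{+}$, and restricts to $D$ on $\Sigma$. We use its parallel transport along $\partial_{\rho}$ to regard sections of $N\Sigma^{+}$ as $\rho$-dependent sections of $N\Sigma$. The connection then becomes $d\rho \otimes \partial_{\rho} + D^{\rho}$, where each $D^{\rho}$ is a metric connection on $N\Sigma$. Let $\Delta_{\rho}$ be the non-negative Laplacian of $D^{\rho}$ and $h_{\rho}$.

By~\eqref{eq:connection}, the components of the curvature of $g^{+}$ in a frame $(r\bar{e}_{i})$, with $(\bar{e}_{i})$ orthonormal for $\bar{g}$, are smooth across $r=0$. At $r=0$ they are those of constant curvature $-1$. The shape operator of $f^{+}$ in a unit normal direction $r\bar{\nu}$ is $r\bar{S}_{\bar{\nu}} + dr(\bar{\nu})\,\mathrm{id}$, which is smooth and vanishes at $r=0$. Hence $\cR^{+} + \cB^{+} + 2k+1$ is smooth and vanishes at $\rho = 0$. By the reflection symmetry, this endomorphism, $w$, and $\Delta_{\rho}$ are even in $\rho$. Therefore $\cM(\rho)$ is smooth and even.

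Since $da_{h_{\rho}} = w^{2} da_{\Sigma}$, each $\cM_{j}$ is formally self-adjoint with respect to $da_{\Sigma}$. Replacing $S$ by $\{k+1-l : l \in S\}$ in~\eqref{eq:J} reverses the composition and preserves its coefficient, so $\cJ$ is formally self-adjoint too. As $\cM_{1} - \Delta^{\bot}$ has order zero, $\cJ - (\Delta^{\bot})^{k+1}$ has order at most $2k$.

\begin{theorem} \label{thm:bvp}
Let $J^{+}$ be the Jacobi operator of $f^{+}$. Every $\nu \in \Gamma(N\Sigma)$ extends to a normal field $\xi$, smooth up to $r=0$, with $J^{+}\xi = O(r^{2k+2})$. Every such $\xi$ satisfies
\[
	(r^{-2k-2} J^{+} \xi)|_{r=0} = \frac{c_{k}}{k}\, \cJ \nu.
\]
\end{theorem}

\begin{proof}
In the trivialization above,
\[
	J^{+}\xi = -\rho^{2k+2} w^{-2} \partial_{\rho} \bigl( \rho^{1-2k} w^{2} \partial_{\rho} (\rho^{-1}\xi) \bigr)
	+ \rho^{2} \Delta_{\rho} \xi - (\cR^{+} + \cB^{+}) \xi.
\]
Put $\psi = w\xi$ and $\chi = \psi/\rho$, and denote $\partial_{\rho}$ by a prime. The identities
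\begin{gather*}
	w^{-1} \bigl( \rho^{1-2k} w^{2} (\chi/w)' \bigr)' = (\rho^{1-2k} \chi')' - w^{-1} (\rho^{1-2k} w')' \chi, \\
	\rho^{2k+2} (\rho^{1-2k} \chi')' = \rho^{2} \psi'' - (2k+1)\rho \psi' + (2k+1)\psi
\end{gather*}
give
\begin{equation} \label{eq:L}
	w J^{+} \xi = \rho^{2} L \psi, \qquad
	L = -\partial_{\rho}^{2} + \frac{2k+1}{\rho} \partial_{\rho} + \cM(\rho).
\end{equation}
If $\psi \sim \sum \psi_{j} \rho^{j}$ with $\psi_{0} = \nu$, then the coefficient of $\rho^{j}$ in $\rho^{2} L\psi$ is
\[
	j(2k+2-j)\psi_{j} + \sum_{1 \leq i \leq j/2} \cM_{i} \psi_{j-2i}.
\]
Thus $J^{+}\xi = O(\rho^{2k+2})$ if and only if $\psi_{j} = 0$ for odd $j \leq 2k+1$ and
\[
	\psi_{2l} = \frac{1}{-4l(k+1-l)} \sum_{m=0}^{l-1} \cM_{l-m} \psi_{2m} \qquad (1 \leq l \leq k).
\]
The coefficient of $\rho^{2k+2}$ is $\sum_{m=0}^{k} \cM_{k+1-m}\psi_{2m}$. Substituting the recursion repeatedly turns this into a sum over chains $0 < l_{1} < \dots < l_{p} < k+1$. Since $\prod_{l=1}^{k} [-4l(k+1-l)] = k/c_{k}$, the sum equals $(c_{k}/k)\cJ\nu$. Finally, $w = 1$ and $\rho/r = 1$ at $r=0$.
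\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:product}} \label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in~\cite[Section 5]{Takeuchi}, we differentiate the asymptotic minimality condition. Here, however, the variation field of the extensions is not normal, and $\cO$ need not vanish.

Let $F_{t}^{+}$ be the extension of $F_{t}$ in Theorem~\ref{thm:GR}. Its mean curvature is $\bm{H}_{t}^{+} = r^{2k+2} Z_{t}$, where $Z_{t}$ is a smooth normal field with $Z_{t}|_{r=0} = \cO_{t}$. The variation field $V^{+}$ satisfies $dr(V^{+}) = 0$ and $V^{+}|_{r=0} = V$. All $t$-derivatives below are taken at $t=0$.

By~\eqref{eq:tilt}, $dr(Z_{0}) = -r\, g(H,\cO) + O(r^{2})$. Hence~\eqref{eq:connection} and~\eqref{eq:tilt} yield
\[
	(r^{-2k-2} D^{+}_{\partial_{t}} \bm{H}^{+}_{t})|_{r=0}
	= D_{\partial_{t}} \cO_{t} + g(H,\cO) V - g(V,\cO) H.
\]
Since $V$ is normal, $(V^{+})^{\top} = rY$ for a smooth tangent field $Y$. Pairing this with $f^{+}_{*}\partial_{r} = \bar{\nabla} r + \partial_{r} f_{r}$ gives $dr(Y)|_{r=0} = g(V,H)$. So by~\eqref{eq:conformal},
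\[
	(r^{-2k-2} D^{+}_{(V^{+})^{\top}} \bm{H}^{+})|_{r=0} = (2k+1)\, g(V,H)\, \cO.
\]
Now~\eqref{eq:varH}, applied to $F_{t}^{+}$, shows that $J^{+}(V^{+})^{\bot} = O(r^{2k+2})$, and Theorem~\ref{thm:bvp} gives
\begin{equation} \label{eq:linearization}
	\frac{c_{k}}{k} \cJ V = -D_{\partial_{t}} \cO_{t} - g(H,\cO) V + g(V,\cO) H + (2k+1)\, g(V,H)\, \cO.
\end{equation}

On the other hand, Lemma~\ref{lem:first} holds for each $t$, and the area density of $F_{t}$ has derivative $-2k\, g(H,V)\, da_{\Sigma}$. Therefore $2c_{k} \frac{d^{2}}{dt^{2}} \cE(F_{t})$ equals
\[
	\int_{\Sigma} \bigl[ -g(D_{\partial_{t}}\cO_{t}, V) - g(\cO, \nabla_{\partial_{t}}\partial_{t}F) + 2k\, g(\cO,V)\, g(H,V) \bigr] da_{\Sigma}.
\]
By~\eqref{eq:linearization}, the integrand is $(c_{k}/k)\, g(\cJ V,V) - g(\cO, A)$. This proves~\eqref{eq:main}.

Let $\hat{g} = e^{2\Upsilon}g$ and $N = (\nabla\Upsilon)^{\bot}$. The first term of $A$ changes by $2g(V,N)V - |V|^{2}N$, while $e^{2\Upsilon}\hat{H} = H - N$. Hence $\hat{A} = A$. Since $\cE$ is conformally invariant, \eqref{eq:main} shows that $\int g(\cJ V,V)\, da_{\Sigma}$ depends neither on the representative $g$ nor on the choice of $g_{r}$. We saw in Section~\ref{sec:bvp} that $\cJ$ is formally self-adjoint with the stated principal part, and polarization gives its transformation law.
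\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Put $a_{i} = 1 - \lambda_{i} r^{2}/2$, $b_{i} = a_{i}/r$, and $s = -\log r$. We use the metric $g^{+} = ds^{2} + b_{1}^{2} g_{1} + b_{2}^{2} g_{2}$ of Gover and Leitner~\cite{GoL}. Here $\partial_{s} b_{1} = b_{2}$, $\partial_{s} b_{2} = b_{1}$, and $b_{2}^{2} - b_{1}^{2} = 2\lambda$. By the warped product formulas, the $(0,4)$ curvature tensor of $g^{+}$ is that of constant curvature $-1$ plus $\sum_{i} b_{i}^{2} T_{i}$, where $T_{i}$ is the curvature tensor of $g_{i}$ minus that of constant curvature $2\lambda_{i}$. In particular, $g^{+}$ is Einstein.

The extension $f^{+} = \mathrm{id} \times f_{1} \times f_{2}$ is minimal, so $\cO = 0$. Moreover, $\rho = r$, $w = a_{1}^{d_{1}/2} a_{2}^{d_{2}/2}$, $\Delta_{\rho} = \sum_{i} a_{i}^{-2} \Delta_{i}^{\bot}$, and
\[
	\cR^{+} + \cB^{+} + 2k+1 = \sum_{i} b_{i}^{-2} (\cR_{i} + \cB_{i} - 2\lambda_{i} d_{i}) \pi_{i}.
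\]
For $\phi = a_{1}^{\alpha} a_{2}^{\beta}$, differentiation gives
\begin{equation} \label{eq:powers}
	\phi'' - \frac{2(\alpha+\beta)-1}{r} \phi'
	= 2\lambda \bigl[ \alpha(\alpha-1) a_{1}^{-2} - \beta(\beta-1) a_{2}^{-2} \bigr] \phi.
\end{equation}
Taking $\phi = w$, we obtain $\cM(r) = a_{1}^{-2} X_{1} + a_{2}^{-2} X_{2}$. This settles the case $\lambda=0$.

Let $\lambda \neq 0$. Since $X_{1}$ and $X_{2}$ commute, it suffices to evaluate~\eqref{eq:J} when they are complex numbers $x$ and $y = -2\lambda\beta(\beta-1)$. Put
\[
	\alpha_{j} = k+1-2j-\beta, \qquad x_{j} = 2\lambda\alpha_{j}(\alpha_{j}-1), \qquad \phi_{j} = r^{2j} a_{1}^{\alpha_{j}} a_{2}^{\beta}.
\]
By~\eqref{eq:powers}, the operator $L$ in~\eqref{eq:L} satisfies
\[
	a_{1}^{2} L \phi_{j} = (x - x_{j}) \phi_{j} + 4j(k+1-j) \phi_{j-1}.
\]
Define $t_{0} = 1$ and $t_{j} = -(x - x_{j-1}) t_{j-1}/(4j(k+1-j))$ for $1 \leq j \leq k$. Then $\psi = \sum_{j=0}^{k} t_{j}\phi_{j}$ satisfies $\psi(0) = 1$ and
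\[
	a_{1}^{2} L\psi = \frac{c_{k}}{k} \prod_{j=0}^{k} (x - x_{j}) \cdot \phi_{k}.
\]
The proof of Theorem~\ref{thm:bvp} now gives $\cJ = \prod_{j=0}^{k} (x - x_{j})$. With $l = k-2j$,
\[
	x - x_{j} = x + y - 2\lambda l^{2} - 2\lambda l (1 - 2\beta).
\]
Multiplying the factors for $l$ and $-l$ and using $(1-2\beta)^{2} = 1 - 2y/\lambda$, we arrive at the stated formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}} \label{sec:local}

We first describe how $\cE(f_{V})$ depends on the derivatives of $V$; for a related invariant description in Euclidean space, see~\cite{Lan}. Pull back $g_{r}$ by the normal exponential map to a neighborhood of the zero section of $N\Sigma$. In local coordinates $x$ on $\Sigma$ and a local frame of $N\Sigma$, put $z = (V, \partial_{x} V)$. Let $\cP_{j}$ be the space of finite sums of expressions
\begin{equation} \label{eq:monomial}
	a(x,z) \prod_{i=1}^{p} \partial^{\alpha_{i}} z, \qquad p \geq 0, \quad |\alpha_{i}| \geq 1, \quad \sum_{i} |\alpha_{i}| \leq j.
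\end{equation}
Here $a$ is a smooth function defined for small $|z|$, and each factor stands for a component. Then $\cP_{i}\cP_{j} \subset \cP_{i+j}$ and $\partial_{x}\cP_{j} \subset \cP_{j+1}$.

\begin{lemma} \label{lem:structure}
For $V$ small in $C^{1}$, the energy $\cE(f_{V})$ is a finite sum of integrals over coordinate balls of expressions~\eqref{eq:monomial}, with $j = 2k$ and all $|\alpha_{i}| \leq k$. The coefficients $a$ are compactly supported in $x$ and do not depend on $V$.
\end{lemma}

\begin{proof}
Write the asymptotically minimal extension of $f_{V}$ as the graph of $U \sim \sum U_{l}(x) r^{2l}$, with $U_{0} = V$. Its area density is $r^{-2k-1}\Lambda\, dr\, dx$ with
\[
	\Lambda = b \sqrt{1 + G(\partial_{r}U, \partial_{r}U)},
\]
where $b > 0$ and the positive definite form $G$ are smooth functions of $(r,x,U,\partial_{x}U)$. Asymptotic minimality says that
\begin{equation} \label{eq:EL}
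	\Bigl( \partial_{r} - \frac{2k+1}{r} \Bigr) \frac{\partial\Lambda}{\partial(\partial_{r}U)}
	+ \sum_{i} \partial_{x^{i}} \frac{\partial\Lambda}{\partial(\partial_{x^{i}}U)}
	- \frac{\partial\Lambda}{\partial U} = O(r^{2k}).
\end{equation}
Call a power series in $r$ \emph{admissible} if its coefficient of $r^{j}$ lies in $\cP_{j}$ for each $j$. By Taylor's formula, a smooth function of admissible series is admissible.

We claim that $U_{l} \in \cP_{2l-1}$ for $1 \leq l \leq k$. Suppose this is known for smaller $l$. Then $\sum_{m<l} U_{m} r^{2m}$ and its first derivatives in $r$ and $x$ are admissible. The coefficient of $r^{2l-2}$ in~\eqref{eq:EL} is the sum of $-4l(k+1-l)\, (bG)|_{r=0}\, U_{l}$ and the corresponding coefficient for this truncation, which lies in $\cP_{2l-1}$. The claim follows.

Hence the coefficient of $r^{2k}$ in $\Lambda$ lies in $\cP_{2k}$, and a partition of unity gives the lemma except for the bound $|\alpha_{i}| \leq k$. If a term has a factor of order $m > k$, then its other factors have total order at most $k-1$. One integration by parts produces terms in which all orders are at most $m-1$. Repeating this completes the proof.
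\end{proof}

To prove~\eqref{eq:Taylor}, expand each coefficient $a(x,z)$ at $z=0$ and collect the terms of degree at most two in $V$. Replacing $V$ by $tV$ and using Theorem~\ref{thm:main}, we see that these terms add up to $\cE(f) + (4k)^{-1}\int g(\cJ V,V)\, da_{\Sigma}$. The remainder is bounded by a finite sum of integrals
\[
	C\int \prod_{i=1}^{p} |\partial^{\alpha_{i}} z|\, dx, \qquad p \geq 3, \quad 0 \leq |\alpha_{i}| \leq k, \quad \sum_{i}|\alpha_{i}| \leq 2k.
\]
For $|\alpha|/k \leq \theta \leq 1$, we have
\[
	\|\partial^{\alpha} z\|_{L^{2/\theta}} \leq C \|z\|_{L^{\infty}}^{1-\theta} \|z\|_{W^{k,2}}^{\theta}.
\]
This is the Gagliardo-Nirenberg inequality~\cite{Nirenberg} for $\theta = |\alpha|/k$, it is trivial for $\theta = 1$, and H\"older's inequality gives the intermediate cases. Since $\sum |\alpha_{i}|/k \leq 2 \leq p$, we can choose $\theta_{i} \in [|\alpha_{i}|/k, 1]$ with $\sum \theta_{i} = 2$. By H\"older's inequality again, each integral is at most $C\|z\|_{L^{\infty}}^{p-2}\|z\|_{W^{k,2}}^{2}$. This proves~\eqref{eq:Taylor}.

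Now assume the additional hypotheses. Since $\cJ$ is elliptic and non-negative with kernel $\sC$, there is $c'>0$ with $\int g(\cJ V,V)\, da_{\Sigma} \geq c'\|V\|_{W^{k+1,2}}^{2}$ for all $V \perp \sC$. So~\eqref{eq:coercive} holds for such $V$ when $\|V\|_{C^{1}}$ is small.

It remains to arrange the orthogonality. An immersion $\tilde{f}$ that is $C^{1}$-close to $f$ is a reparametrization of a normal graph $f_{V(\tilde{f})}$, where $V(\tilde{f})$ depends continuously on $\tilde{f}$ in $C^{1}$. Identify $\sC$ with a space of conformal vector fields on which $X \mapsto X^{\bot}$ is injective. Let $\Psi_{\tilde{f}}(X)$ be the $L^{2}$-projection of $V(e^{X} \circ \tilde{f})$ to $\sC$, where $e^{X}$ is the time-one flow. Then $\Psi_{f}(X) = X + O(|X|^{2})$. Fix a small $\tau > 0$. For $\tilde{f}$ close enough to $f$, the continuous map $X \mapsto X - \Psi_{\tilde{f}}(X)$ sends the ball $\{|X| \leq \tau\}$ into itself, and Brouwer's theorem gives a fixed point. For this $X$, the section $V(e^{X} \circ \tilde{f})$ is orthogonal to $\sC$ and small in $C^{1}$. \qed

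\section{Proof of Theorem~\ref{thm:unbounded}} \label{sec:unbounded}

Throughout this section, $k \geq 2$. The main step is the following.

\begin{proposition} \label{prop:cylinder}
The energy density of $\bR^{2} \times S^{2k-2}(1) \subset \bR^{2k+1}$ is a negative constant. More precisely, $(-1)^{k} v \leq -1/(8k^{4})$.
\end{proposition}

We deduce it from a lemma on power series. The lemma is proved by comparison with a Riccati equation that has a rational solution.

\begin{lemma} \label{lem:series}
Let $s = \sum_{j \geq 0} s_{j} z^{j}$ and $\gamma = \sum_{j \geq 1} \gamma_{j} z^{j}$ be real formal power series such that $(1+\gamma)^{2} = 1 + z s^{2}$, $s_{0} = 1/k$, and
\begin{equation} \label{eq:recursion}
	2(k-j) s_{j} = (2k-2j-1) s_{j-1} + 2\gamma_{j} \qquad (1 \leq j \leq k-1).
\end{equation}
Then $2\gamma_{k} - s_{k-1} \leq -1/(4k^{4})$.
\end{lemma}

\begin{proof}
Put $\theta = 1 - 1/(2k)$, $\bar{s} = k^{-1}(1-\theta z)^{-1}$, and $b = z\bar{s}^{2}$. The coefficients $\bar{s}_{j} = \theta^{j}/k$ and $b_{j} = j\theta^{j-1}/k^{2}$ satisfy
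\[
	2(k-j)\bar{s}_{j} = (2k-2j-1)\bar{s}_{j-1} + b_{j} \qquad (1 \leq j \leq k).
\]
In particular, $b_{k} = \bar{s}_{k-1}$. Set
\[
	\eta = \bar{s} - s, \qquad G = b - 2\gamma = z\eta(\bar{s}+s) + \gamma^{2}.
\]
Then $\eta_{0} = G_{0} = 0$, and
\begin{gather}
	2(k-j)\eta_{j} = (2k-2j-1)\eta_{j-1} + G_{j} \qquad (1 \leq j \leq k-1), \label{eq:eta} \\
	2\gamma_{k} - s_{k-1} = \eta_{k-1} - G_{k}. \label{eq:goal}
\end{gather}
For any sequence, write $\delta x_{j} = x_{j} - x_{j-1}$. We have $\delta b_{j} = k^{-2}\theta^{j-2}(1 - j/(2k))$ and $\theta^{k-1/2} \geq e^{-1/2} > 7/12$. Hence
\begin{equation} \label{eq:b}
	\frac{7}{24k^{2}} \leq \delta b_{j} \leq \frac{1}{k^{2}} \qquad (1 \leq j \leq k).
\end{equation}

We show by induction that
\begin{equation} \label{eq:induction}
	0 \leq \delta G_{j} \leq \frac{7}{24k^{2}}, \qquad G_{j} \leq \frac{j^{3}}{12k^{4}} \qquad (1 \leq j \leq k).
\end{equation}
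Assume this for all indices less than $j$, and let $1 \leq i < j$. Since $2\gamma = b - G$, \eqref{eq:b} gives
\[
	0 \leq \delta\gamma_{i} \leq \frac{1}{2k^{2}}, \qquad 0 \leq \gamma_{i} \leq \frac{i}{2k^{2}}.
\]
Thus $s_{i} > 0$ by~\eqref{eq:recursion}. By~\eqref{eq:eta}, $\eta_{i}$ is a convex combination of $\eta_{i-1}$ and $G_{i}$. As $G_{0}, \dots, G_{j-1}$ is non-decreasing, it follows successively that
\[
	0 \leq \eta_{i-1} \leq \eta_{i} \leq G_{i}.
\]
In particular $0 < \bar{s}_{i} + s_{i} \leq 2/k$, which also holds for $i=0$. Therefore
\[
	G_{j} \leq \frac{2}{k} \sum_{i<j} \frac{i^{3}}{12k^{4}} + \sum_{i<j} \frac{i(j-i)}{4k^{4}}
	\leq \frac{j^{4}}{24k^{5}} + \frac{j^{3}}{24k^{4}} \leq \frac{j^{3}}{12k^{4}}.
\]
Multiplying $G = z\eta(\bar{s}+s) + \gamma^{2}$ by $1-z$, we also get
\begin{equation} \label{eq:deltaG}
	\delta G_{j} = \sum_{i=1}^{j-1} \delta\eta_{i}\, (\bar{s}+s)_{j-1-i} + \sum_{i=1}^{j-1} \delta\gamma_{i}\, \gamma_{j-i}.
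\end{equation}
All terms are non-negative, and their sum is at most
\[
	\frac{2}{k}\eta_{j-1} + \frac{j^{2}}{8k^{4}} \leq \frac{1}{6k^{2}} + \frac{1}{8k^{2}} = \frac{7}{24k^{2}}.
\]
This proves~\eqref{eq:induction}.

Finally, $\gamma_{1} = s_{0}^{2}/2 = 1/(2k^{2})$. Since $k \geq 2$, \eqref{eq:deltaG} gives $\delta G_{k} \geq \gamma_{1}\gamma_{k-1} \geq \gamma_{1}^{2}$. Hence $\eta_{k-1} - G_{k} \leq -\delta G_{k} \leq -1/(4k^{4})$, and~\eqref{eq:goal} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cylinder}]
Use coordinates $(x,y) \in \bR^{2} \times \bR^{2k-1}$ and the half-space model, in which $g_{r} = g$. By symmetry, the asymptotically minimal extension is $\{|y| = R(r)\}$, where $R$ is even and $R(0) = 1$. Write $R' = -\tan\vartheta$, and let $\ell$ be the Euclidean arc length of the curve $(r,R(r))$. By~\eqref{eq:conformal}, the component of $r^{-2}\bm{H}^{+}$ along the Euclidean unit normal $(\sin\vartheta, \cos\vartheta)$ is
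\[
	E = -\frac{d\vartheta}{d\ell} - (2k-2)\frac{\cos\vartheta}{R} + (2k+1)\frac{\sin\vartheta}{r}.
\]
Thus $E = E_{0} r^{2k} + O(r^{2k+2})$, where $E_{0}$ is the outward component of $\cO$. By scaling, the value of $K$ for $T^{2} \times S^{2k-2}(R_{0}) \subset T^{2} \times \bR^{2k-1}$ is $R_{0}^{-2}$ times its value for $R_{0}=1$, where $T^{2}$ is a fixed flat torus. Lemma~\ref{lem:first} therefore gives $E_{0} = 2v$.

Introduce polar coordinates $(r,R) = P(\sin\alpha, \cos\alpha)$, and put $\beta = \alpha - \vartheta$. Then $P\, d\alpha/d\ell = \cos\beta$, and so
\[
	PE = \frac{d \sin\beta}{d\alpha} - \bigl( (2k+1)\cot\alpha + (2k-2)\tan\alpha \bigr)\sin\beta + 2\cos\beta.
\]
The function $\sigma = \sin\beta$ is odd in $t = \tan\alpha = r/R$, and we obtain
\[
	(1+t^{2})\frac{d\sigma}{dt} - \Bigl( \frac{2k+1}{t} + (2k-2)t \Bigr)\sigma + 2\sqrt{1-\sigma^{2}}
	= 2v\, t^{2k} + O(t^{2k+2}).
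\]
Put $z = -t^{2}$, and write the Taylor series of $\sigma$ and $\sqrt{1-\sigma^{2}}$ as $t\, s(z)$ and $1 + \gamma(z)$. Then $(1+\gamma)^{2} = 1 + zs^{2}$. The left-hand side has constant term $2 - 2ks_{0}$, and its coefficient of $z^{j}$ for $j \geq 1$ is
\[
	-2(k-j)s_{j} + (2k-2j-1)s_{j-1} + 2\gamma_{j}.
\]
So the hypotheses of Lemma~\ref{lem:series} hold, and $2(-1)^{k}v = 2\gamma_{k} - s_{k-1} \leq -1/(4k^{4})$.
\end{proof}

For $k=2$ the recursion gives $v = -1/128$, in agreement with the explicit integrand in~\cite{GR}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
(1) Fix a smooth convex function $\chi \colon \bR \to \bR$ with $\chi = 0$ on $(-\infty,0]$ and $\chi(1) = 1$. For $L \geq 2$, put
\[
	\Sigma_{L} = \{ (x,y) \in \bR^{2} \times \bR^{2k-1} : \chi(|x|-L) + |y|^{2} = 1 \}.
\]
This is a compact regular level set of a smooth convex function. Over $\{|x| \leq L\}$ it coincides with the cylinder. The rest has area $O(L)$, and its second fundamental form and all its derivatives are bounded independently of $L$. By Proposition~\ref{prop:cylinder}, $\cE(\Sigma_{L}) = -cL^{2} + O(L)$ with $c > 0$.

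(2) Join $\Sigma_{L}$ to the hyperplane $\Pi = \{y^{1} = -2\}$ by a thin neck around the segment from $(0,-2e_{1})$ to $(0,-e_{1})$, using the same neck for all $L$. The energy density of $\Pi$ vanishes, so the total energy of $\Pi \mathbin{\#} \Sigma_{L}$ differs from $\cE(\Sigma_{L})$ by a constant. Fix $L$ so large that this total energy is negative. Since $\Sigma_{L}$ bounds a smooth ball disjoint from $\Pi$, there is a compactly supported isotopy from $\Pi$ to $\Pi \mathbin{\#} \Sigma_{L}$. The inclusion $\bR^{2k+1} \subset \bR^{n}$ does not change energy densities, because it extends to a totally geodesic inclusion of hyperbolic spaces.

After a similarity, we thus have an embedding $B \colon \bR^{2k} \to \bR^{n}$ of total energy $-\mu < 0$. It is isotopic to the standard inclusion $\iota$ through embeddings that equal $\iota$ outside the ball of radius $1/2$ and map the unit ball into the unit ball.

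Choose charts in which $f$ coincides with $\iota$, and a compact ball $Q$ in the chart of $\Sigma$. Given $q \in Q$, an affine change of coordinates preserving $\bR^{2k}$ makes $q = 0$ and $g(0)$ Euclidean. These changes and their inverses can be taken uniformly bounded. On the ball of radius $\tau$, replace $f$ by $x \mapsto \tau B(x/\tau)$. Under dilation by $\tau^{-1}$, the metric $\tau^{-2}g$ converges smoothly to the Euclidean metric as $\tau \to 0$. By the locality and scale invariance of $v\, da_{\Sigma}$, the change in energy converges to $-\mu$.

Perform this replacement at $j$ distinct points of $Q$, in disjoint balls of radius at most $1/j$, so small that each replacement lowers the energy by at least $\mu/2$. The resulting immersion $f_{j}$ is regularly homotopic to $f$, and $\cE(f_{j}) \leq \cE(f) - j\mu/2$. If $f$ is an embedding and the balls are small enough, the homotopy is an isotopy. The maps $f_{j}$ are uniformly Lipschitz, converge uniformly to $f$, and agree with $f$ outside a set of measure $O(j^{1-2k})$. Hence $f_{j} \to f$ in $W^{1,p}$ for all $p < \infty$.

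For $T^{2k} \times \{0\} \subset T^{2k} \times \bR^{n-2k}$, we have $\cE = 0$, $d\cE = 0$, and $\cJ = \Delta^{k+1}$. So the graph of a small multiple of a non-zero compactly supported function has positive energy. Using it in place of $B$ shows that $\cE$ is also unbounded above on the regular homotopy class of $f$. The intermediate value theorem gives the last assertion.
\end{proof}

\section{Applications} \label{sec:appl}

In this section $M$ is a unit sphere and $f$ is minimal, so that $\cJ$ is given by~\eqref{eq:Takeuchi} with $2\lambda = 1$. Its factors are $J$, $J + 2k$, and operators $J + c$ with $c > 2k$. The space $\sC$ is spanned by the normal components of Killing fields, which lie in $\ker J$, and those of constant vectors, which lie in $\ker(J+2k)$~\cite[Section 5.1]{Simons}.

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
By~\cite[Theorem 1.2]{Takeuchi}, $\cJ \geq 0$ and $\ker\cJ = \sC$, so Theorem~\ref{thm:local} applies. For $k=1$, global minimality is the classical Willmore inequality $\int |H|^{2} \geq 4\pi$ for closed surfaces in $\bR^{n}$. For $k \geq 2$, we use Theorem~\ref{thm:unbounded}.
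\end{proof}

\begin{proposition}
The Veronese embeddings $\mathbb{C}P^{2} \subset S^{7}$, $\mathbb{H}P^{2} \subset S^{13}$, and $\mathbb{O}P^{2} \subset S^{25}$ are strict $C^{1}$-local minimizers of $\cE$.
\end{proposition}

\begin{proof}
Rauchenberger and Semmelmann~\cite[Theorem 1]{RS} proved that the Jacobi operators of these minimal embeddings have index $8$, $14$, $26$ and nullity $20$, $70$, $273$, respectively.

If a constant vector $b \in \bR^{n+1}$ has $b^{\bot} \equiv 0$, then $\phi = \langle b,x \rangle$ satisfies $\nabla^{2}\phi = -\phi g$ on $\Sigma$. Since $\Sigma$ is not a sphere, Obata's theorem gives $\phi = 0$, and hence $b = 0$. So the constant vectors account for the whole index $n+1$. The embeddings are linearly full, and the isometry groups of the three planes have dimensions $8$, $21$, $52$. Thus the normal components of Killing fields span spaces of dimension at least $28-8$, $91-21$, $325-52$, and account for the whole nullity.

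It follows that the spectrum of $J$ lies in $\{-2k\} \cup [0,\infty)$, and that $\ker J(J+2k) = \sC$. Therefore $\cJ \geq 0$ and $\ker\cJ = \sC$, and Theorem~\ref{thm:local} applies.
\end{proof}

Finally, let $d_{1}$ and $d_{2}$ be positive integers with $d_{1} + d_{2} = 2k$, and put
\[
	\Sigma_{t} = S^{d_{1}}(\cos(\theta_{0}+t)) \times S^{d_{2}}(\sin(\theta_{0}+t)) \subset S^{2k+1}, \qquad \theta_{0} = \arctan\sqrt{d_{2}/d_{1}}.
\]
Then $\Sigma_{0}$ is a minimal Clifford hypersurface.

\begin{proposition}
If $k=1$, then $\Sigma_{0}$ is a strict $C^{1}$-local minimizer of $\cE$. If $k \geq 2$, then $\cE(\Sigma_{t}) < \cE(\Sigma_{0})$ for some arbitrarily small $t$.
\end{proposition}

\begin{proof}
By~\cite[Proposition 6.1]{Takeuchi}, the hypotheses of Theorem~\ref{thm:local} hold for $k=1$, and the second variation along $\Sigma_{t}$ is negative for $k = 2$ and $k \geq 4$. It remains to treat $k=3$. We have $\Area(\Sigma_{t}) = \Area(\Sigma_{0})\, a(t)$, where
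\[
	a(t) = 1 - 6t^{2} + \kappa t^{3} + O(t^{4}), \qquad \kappa = \frac{2(d_{1}-d_{2})}{\sqrt{d_{1}d_{2}}}.
\]
If $d_{1} = d_{2}$, then $a(t) = \cos^{3} 2t = 1 - 6t^{2} + 14t^{4} + O(t^{6})$.

In the variable $y = r/(1-r^{2}/4)$, the hyperbolic metric is $y^{-2}((1+y^{2})^{-1}dy^{2} + g)$. For an even function $u(y)$, let $K[u]$ be the value of $K/\Area(\Sigma_{0})$ on the extension with slices $\Sigma_{u(y)}$. Since residues are invariant under changes of variable, $K[u]$ is the coefficient of $y^{6}$ in
\[
	(1+y^{2})^{-1/2}\, a(u) \sqrt{1 + (1+y^{2})u'^{2}}.
\]
Let $u_{t}$ be the $6$-jet of the asymptotically minimal extension with $u_{t}(0) = t$. The linearized Euler-Lagrange equation is
\[
	(1+y^{2})u'' - (7y^{-1} + 6y)u' + 12u = O(y^{6}),
\]
and it is solved by $\phi = 1 + y^{2} + y^{4}/8$. Hence $u_{t} = t\phi + O(t^{2})$, and by symmetry the error is $O(t^{3})$ when $d_{1} = d_{2}$. By Lemma~\ref{lem:first}, $u_{t}$ is a critical point of $K[\,\cdot\,]$ among even $6$-jets with $u(0) = t$. Therefore $K[u_{t}] - K[t\phi]$ is $O(t^{4})$ in general, and $O(t^{6})$ when $d_{1} = d_{2}$.

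Put $q = (1+y^{2})\phi'^{2}$. Modulo $O(y^{8})$,
\begin{align*}
	(1+y^{2})^{-1/2} &= 1 - \tfrac{1}{2}y^{2} + \tfrac{3}{8}y^{4} - \tfrac{5}{16}y^{6}, \\
	-6\phi^{2} + \tfrac{1}{2}q &= -6 - 10y^{2} - \tfrac{9}{2}y^{4} - \tfrac{3}{8}y^{6}, \\
	\phi^{3} &= 1 + 3y^{2} + \tfrac{27}{8}y^{4} + \tfrac{7}{4}y^{6}, \\
	14\phi^{4} - 3\phi^{2}q - \tfrac{1}{8}q^{2} &= 14 + 44y^{2} + 47y^{4} + \tfrac{53}{4}y^{6}.
\end{align*}
Thus $K[0] = -5/16$, and the products of the first line with the other three have $y^{6}$-coefficients $0$, $7/8$, and $15/8$. We conclude that
\[
	\frac{\cE(\Sigma_{t})}{\cE(\Sigma_{0})} =
	\begin{cases}
		1 - \frac{14}{5}\kappa t^{3} + O(t^{4}), & d_{1} \neq d_{2}, \\
		1 - 6t^{4} + O(t^{6}), & d_{1} = d_{2}.
	\end{cases}
\]
Since $\cE(\Sigma_{0}) = 120\Area(\Sigma_{0}) > 0$, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGK} J. S. Case, C. R. Graham, and T.-M. Kuo, \emph{Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.

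\bibitem{CM} J. S. Case and A. Malchiodi, \emph{A factorization of the GJMS operators of special Einstein products and applications}, arXiv:2310.12013.

\bibitem{FG12} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.

\bibitem{FG13} C. Fefferman and C. R. Graham, \emph{Juhl's formulae for GJMS operators and $Q$-curvatures}, J. Amer. Math. Soc. \textbf{26} (2013), 1191--1207.

\bibitem{GoL} A. R. Gover and F. Leitner, \emph{A sub-product construction of Poincar\'e-Einstein metrics}, Internat. J. Math. \textbf{20} (2009), 1263--1287.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GR} C. R. Graham and N. Reichert, \emph{Higher-dimensional Willmore energies via minimal submanifold asymptotics}, Asian J. Math. \textbf{24} (2020), 571--610.

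\bibitem{GW} C. R. Graham and E. Witten, \emph{Conformal anomaly of submanifold observables in AdS/CFT correspondence}, Nuclear Phys. B \textbf{546} (1999), 52--64.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{HS} M. Henningson and K. Skenderis, \emph{The holographic Weyl anomaly}, J. High Energy Phys. (1998), no.~7, 023.

\bibitem{Juhl} A. Juhl, \emph{Explicit formulas for GJMS-operators and $Q$-curvatures}, Geom. Funct. Anal. \textbf{23} (2013), 1278--1370.

\bibitem{Lan} T. Lan, \emph{Regularity of critical immersions for scale-invariant curvature energies in even dimensions}, arXiv:2609.39606.

\bibitem{Martino} D. Martino, \emph{A duality theorem for a four-dimensional Willmore energy}, arXiv:2308.11433.

\bibitem{MarxKuo} J. Marx-Kuo, \emph{Variations of renormalized volume for minimal submanifolds of Poincar\'e-Einstein manifolds}, arXiv:2111.04294.

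\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{RS} N. Rauchenberger and U. Semmelmann, \emph{The index of cubic focal manifolds}, arXiv:2604.09802.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Takeuchi} Y. Takeuchi, \emph{On the second variation of the Graham-Witten energy}, arXiv:1807.06307.

\bibitem{Weiner} J. L. Weiner, \emph{On a problem of Chen, Willmore, et al.}, Indiana Univ. Math. J. \textbf{27} (1978), 19--35.

\bibitem{Zhang} Y. Zhang, \emph{Graham-Witten's conformal invariant for closed four dimensional submanifolds}, arXiv:1703.08611.

\end{thebibliography}

\end{document}
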